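# Isoperimetry from one segment inequality: a short proof of the Barthe–Kolesnikov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe and Kolesnikov proved that a lower bound on $\mathrm{Ric}+\mathrm{Hess}\,V$, together with enough exponential integrability of the distance, implies an isoperimetric inequality for $e^{-V}\mathrm{vol}$. We give a short proof that joins two independent random points by a geodesic. It uses only the Jacobi equation, a change of variables and Hölder's inequality. The same argument proves their Euclidean theorem on general convexity defects, with the exponent $3+\varepsilon$ lowered to $1+\varepsilon$. We also give a direct proof of their modified log-Sobolev criterion.

## 1. Introduction

Let $M$ be a smooth, complete, connected $n$-dimensional Riemannian manifold without boundary, with distance $d$. Let $\mu=e^{-V}\mathrm{vol}$ be a probability measure on $M$. The boundary measure of a Borel set $A$ is
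$$
\mu^+(A)=\liminf_{\delta\downarrow0}\frac{\mu(S_\delta)}{\delta},\qquad S_\delta=\{z\notin A:\ d(z,A)\le\delta\}.
$$
Throughout, $0<\mu(A)<1$ and $a=\min(\mu(A),1-\mu(A))$.

**Theorem 1.** *Let $V\in C^2(M)$ satisfy $\mathrm{Ric}+\mathrm{Hess}\,V\ge-\kappa$, where $\kappa\ge0$. Suppose that*
$$
\int e^{\varepsilon\, d(o,x)^\alpha}\,d\mu(x)<\infty
$$
*for some $o\in M$ and $\varepsilon>0$, and that one of the following holds:*

1. *$\kappa=0$ and $\alpha\ge1$;*
2. *$\alpha>2$;*
3. *$\alpha=2$ and $\varepsilon>\kappa/2$.*

*Then there is $c>0$ such that every Borel set $A$ satisfies*
$$
\mu^+(A)\ge c\,a\,\log^{1-1/\alpha}(1/a).
$$

Case 1 with $\alpha>1$ and case 2 make up Theorem 7.2 of Barthe and Kolesnikov [BK]. We take this as the main theorem of that paper. It is the Riemannian form of their principle that integrability compensates for lack of convexity, and it is the result singled out in [M, §1.3]. The cases $\alpha=1$ and 3 are also known (see below) and need no extra work here.

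### Previous proofs

For log-concave measures on $\mathbb R^n$ the result is due to Bobkov [Bo] and Barthe [Ba]. Case 3 follows from work of Wang [W] and Bakry–Ledoux [BL]. I know of three published proofs in full generality.

* **Barthe and Kolesnikov** [BK] start from optimal transport on manifolds [CMS1, CMS2]. They derive defective functional inequalities, tighten them using local Poincaré inequalities, and return to sets through the heat semigroup. The ranges $\alpha\le2$ and $\alpha>2$ need different arguments, and $\alpha=1$ is not reached.
* **E. Milman** [M] proved that concentration implies isoperimetry under a curvature lower bound. His Corollary 1.3 contains Theorem 1. The proof uses the existence and regularity of isoperimetric minimizers and a weighted Heintze–Karcher theorem.
* **Ledoux** [L] reproved Milman's theorem using the heat semigroup and its pointwise gradient estimates under the curvature condition. This is the simplest previous proof known to me.

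Such statements can also be reduced to dimension one by Klartag's needle decomposition [K], which rests on $L^1$ optimal transport.

### What is new

The proof in Section 2 uses no optimal transport, semigroup, geometric measure theory, localization or intermediate functional inequality. It treats all exponents and all set sizes at once. It rests on one estimate: if $z_t$, $0\le t\le 1$, is the minimizing geodesic from $x$ to $y$, then for $g\ge0$,
$$
\iint_{x\in E,\ d(x,y)\le D} g(z_t)\,d\mu(x)\,d\mu(y)\ \le\ 2^n\big(\mu(E)\,e^{\kappa D^2/2}\big)^{t}\int g\,d\mu .
$$
Every geodesic from $A$ to its complement crosses the boundary of $A$. The logarithm in Theorem 1 then comes from $\int_0^1a^t\,dt\le1/\log(1/a)$.

Averaging over all connecting geodesics is the idea of the Cheeger–Colding segment inequality [CC]; see also [LV]. There, the Jacobians of $z_t$ in $x$ and in $y$ are bounded separately, each on half of the segment. A lower bound on $\mathrm{Ric}+\mathrm{Hess}\,V$ alone gives no such separate bounds. Our observation is that it does bound a weighted geometric mean of the two Jacobians, which is all that Hölder's inequality needs.

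Up to normalization, these Jacobians are the distortion coefficients of [CMS1], and Lemma A below is a pointwise relative of the weighted Prékopa–Leindler inequality of [CMS2]. Rajala [R] obtained local Poincaré inequalities from analogous density bounds along optimal couplings.

As in [BK], our constant depends on the dimension. We do not recover the dimension-free estimates of [M] and [L].

Sections 3 and 4 prove the two Euclidean criteria highlighted in the introduction of [BK], namely their Theorems 5.11 and 5.16. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Put $h(r)=\kappa r^2/2$.

### Standard facts

The cut locus $\mathrm{Cut}(x)$ is closed and has measure zero, and the relation $y\in \mathrm{Cut}(x)$ is symmetric. The map $\exp_x$ is a diffeomorphism from a star-shaped open subset of $T_xM$ onto $M\setminus\mathrm{Cut}(x)$. See [C, Ch. III] for these facts. We discard all pairs with $y\in\mathrm{Cut}(x)$, and for the others set
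$$
z_t=z_t(x,y)=\exp_x(t\xi),\qquad \xi=\exp_x^{-1}y .
$$
Then $|\dot z_t|=d(x,y)$ and $z_t(x,y)=z_{1-t}(y,x)$. For $0<t<1$, the maps $x\mapsto z_t$ and $y\mapsto z_t$ are smooth and injective. Write their Jacobians at $(x,y)$ as $e^{u(t)}$ and $e^{v(t)}$ respectively. Then
$$
v(1)=0,\qquad v(t)=n\log t+O(1)\quad(t\to0),\qquad v''\le-\frac{(v')^2}{n}-\mathrm{Ric}(\dot z_t,\dot z_t). \tag{1}
$$

This is the usual computation behind Bishop's comparison theorem. In a parallel orthonormal frame, $Y(t)=t\,(d\exp_x)_{t\xi}$ solves the Jacobi equation $Y''+\mathcal RY=0$ with $Y(0)=0$ and $Y'(0)=I$, and $e^{v(t)}=\det Y(t)/\det Y(1)$. The matrix $U=Y'Y^{-1}$ is symmetric, $v'=\operatorname{tr}U$, and $v''=-\operatorname{tr}U^2-\operatorname{tr}\mathcal R$. Finally, $\operatorname{tr}U^2\ge(\operatorname{tr}U)^2/n$.

The Jacobians with respect to $\mu$ are
$$
P=e^{u(t)+V(x)-V(z_t)},\qquad Q=e^{v(t)+V(y)-V(z_t)}.
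$$
By injectivity and change of variables, every Borel function $g\ge0$ satisfies
$$
\int g(z_t)\,P\,d\mu(x)\le\int g\,d\mu\quad\text{for all }y,\qquad
\int g(z_t)\,Q\,d\mu(y)\le\int g\,d\mu\quad\text{for all }x. \tag{2}
$$

### Step 1. The two Jacobians

**Lemma A.** *For $0<t<1$,*
$$
P^{1-t}Q^{t}\ge2^{-n}e^{-t\,h(d(x,y))}. \tag{3}
$$

*Proof.* Abbreviate $\mathrm{Ric}(\dot z_t,\dot z_t)$ to $\mathrm{Ric}$. By (1) and completing the square,
$$
(tv)''=2v'+tv''\le 2v'-\frac tn(v')^2-t\,\mathrm{Ric}\le\frac nt-t\,\mathrm{Ric}.
$$
Reversing the geodesic gives $((1-t)u)''\le \frac n{1-t}-(1-t)\,\mathrm{Ric}$. Hence the function
$$
F(t)=\log\big(P^{1-t}Q^t\big)=(1-t)u+tv+(1-t)V(x)+tV(y)-V(z_t)
$$
satisfies
$$
F''\le\frac nt+\frac n{1-t}-(\mathrm{Ric}+\mathrm{Hess}\,V)(\dot z_t,\dot z_t)\le G'',
$$
where
$$
G(t)=n\,t\log t+n(1-t)\log(1-t)-t(1-t)\,h(d(x,y)).
$$
So $F-G$ is concave on $(0,1)$. By (1), it tends to $0$ at both ends. Therefore $F\ge G\ge-n\log2-t\,h(d(x,y))$. ∎

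### Step 2. The segment inequality

**Lemma B.** *For every Borel set $E$, every Borel function $g\ge0$, and all $D>0$ and $0<t<1$,*
$$
\iint_{x\in E,\ d(x,y)\le D} g(z_t)\,d\mu(x)\,d\mu(y)\le2^n\big(\mu(E)\,e^{h(D)}\big)^t\int g\,d\mu .
$$

*Proof.* By (3) and Hölder's inequality, the left side is at most
$$
2^ne^{t\,h(D)}\Big(\iint_{E\times M} g(z_t)P\,d\mu\,d\mu\Big)^{1-t}\Big(\iint_{E\times M} g(z_t)Q\,d\mu\,d\mu\Big)^{t}.
$$
By (2), the first double integral is at most $\int g\,d\mu$, and the second is at most $\mu(E)\int g\,d\mu$. ∎

### Step 3. Crossing the boundary

Choose $E\in\{A,A^c\}$ with $\mu(E)=a$. For $D>0$ put
$$
m(D)=(\mu\otimes\mu)\{(x,y)\in E\times E^c:\ d(x,y)\le D\},\qquad I=\int_0^1\big(a\,e^{h(D)}\big)^t\,dt .
$$
Each pair counted by $m(D)$ has exactly one endpoint in $A$. Except for a set of pairs of measure at most $\mu(S_\delta)$, the other endpoint is at distance more than $\delta$ from $A$. Since $d(\cdot,A)$ is $1$-Lipschitz, the geodesic joining such a pair spends length at least $\delta$ in $S_\delta$. Thus $\int_0^1\mathbf 1_{S_\delta}(z_t)\,dt\ge\delta/D$.

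Apply Lemma B to $g=\mathbf 1_{S_\delta}$ and integrate in $t$:
$$
\frac\delta D\big(m(D)-\mu(S_\delta)\big)\le2^nI\,\mu(S_\delta).
$$
Equivalently, $m(D)\le(2^nDI+\delta)\,\mu(S_\delta)/\delta$. Letting $\delta\downarrow0$ gives
$$
m(D)\le 2^nD\,I\,\mu^+(A).
$$

Write $L=\log(1/a)$. Suppose that, for some constants $0\le\theta<1$ and $C\ge0$,
$$
m(D)\ge a/8\qquad\text{and}\qquad h(D)\le\theta L+C. \tag{4}
$$
Then $I\le e^C\int_0^1e^{-(1-\theta)Lt}\,dt\le e^C/((1-\theta)L)$, and so
$$
\mu^+(A)\ge\frac{1-\theta}{2^{n+3}e^{C}}\cdot\frac{aL}{D}. \tag{5}
$$

### Step 4. Choice of $D$

Let $K=\int e^{\varepsilon d(o,x)^\alpha}d\mu(x)$ and $R(s)=\big(\varepsilon^{-1}\log(2K/s)\big)^{1/\alpha}$. By Markov's inequality, $\mu\{d(o,\cdot)>R(s)\}\le s/2$. So $E$ has mass at least $a/2$ within distance $R(a)$ of $o$, and $E^c$ has mass at least $1/4$ within distance $R(1/2)$ of $o$. Therefore
$$
D=R(a)+R(1/2)
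$$
satisfies $m(D)\ge a/8$.

As a function of $L\in[\log2,\infty)$, this $D$ is continuous and asymptotic to $(L/\varepsilon)^{1/\alpha}$. In particular, $D\le C'L^{1/\alpha}$ for a constant $C'$. As $L\to\infty$, the ratio $h(D)/L$ tends to $0$ in cases 1 and 2, and to $\kappa/(2\varepsilon)<1$ in case 3. Hence (4) holds for all $a\in(0,1/2]$, with $\theta$ and $C$ independent of $A$. Now (5) gives $\mu^+(A)\ge c\,aL^{1-1/\alpha}$. This proves Theorem 1. ∎

**Remark.** An exponential dependence on $n$ cannot be avoided in Lemma B. For the standard Gaussian measure, the density of $(x+y)/2$ with respect to $\mu$ equals $2^{n/2}$ at the origin.

## 3. General convexity defects in $\mathbb R^n$

From now on, $\mu=e^{-V}dx$ is a probability measure on $\mathbb R^n$ and $V$ is differentiable. Following [BK], define the convexity defect
$$
\mathcal D_V(x,y)=V(x)+\langle\nabla V(x),y-x\rangle-V(y).
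$$

**Theorem 2.** *Let $h:[0,\infty)\to[0,\infty)$ be convex with $h(0)=0$. Suppose that $\mathcal D_V(x,y)\le h(|x-y|)$ for all $x,y$, and that for some $\varepsilon>0$,*
$$
K_1=\iint e^{(1+\varepsilon)h(|x-y|)}\,d\mu(x)\,d\mu(y)<\infty .
$$
*Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int e^{\psi(|x-o|)}d\mu(x)\le K<\infty$, and put $\psi^{-1}(s)=\inf\{r:\psi(r)\ge s\}$. Then there are $c,a_0>0$ such that, whenever $a\le a_0$,*
$$
\mu^+(A)\ge c\,\frac{a\log(1/a)}{\psi^{-1}(\log(K/a))}.
$$

With $3+\varepsilon$ in place of $1+\varepsilon$, this is [BK, Theorem 5.11]. Theorem 2 answers, for that theorem, the question in [BK, Remark 5.15] of whether $1+\varepsilon$ suffices. The case of quadratic $h$ was known [BK, M].

*Proof.* Steps 2 and 3 used only (2), (3) and the monotonicity of $h$. Here $z_t=(1-t)x+ty$, and (2) holds with
$$
P=(1-t)^ne^{V(x)-V(z_t)},\qquad Q=t^ne^{V(y)-V(z_t)}.
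$$
To check (3), let $r=|x-y|$. For $0\le s\le t<1$,
$$
\frac{d}{ds}\,\frac{V(z_s)-V(y)}{1-s}=\frac{\mathcal D_V(z_s,y)}{(1-s)^2}\le\frac{h((1-s)r)}{(1-s)^2}\le\frac{h(r)}{1-t}.
$$
Apply the mean value theorem on $[0,t]$ and multiply by $1-t$. This gives
$$
V(z_t)\le(1-t)V(x)+tV(y)+t\,h(r).
$$
Since $t^t(1-t)^{1-t}\ge1/2$, inequality (3) follows. So (4) implies (5) in this setting too.

It remains to choose $D$. Fix $r_0>0$ with $\int_{|x-o|>r_0}e^{\psi(|x-o|)}d\mu\le K/2$, and fix $a_0>0$ with $\log(K/a_0)>\psi(r_0)$. Let $a\le a_0$, and let $R$ be any number with $\psi(R)\ge\log(K/a)$. If there is no such $R$, the claim is trivial. Otherwise $R>r_0$, so
$$
\mu\{|x-o|>R\}\le\frac aK\int_{|x-o|>r_0}e^{\psi(|x-o|)}d\mu\le \frac a2 .
$$
As in Step 4, $m(2R)\ge a/8$. If $h\equiv0$, take $D=2R$.

If $h\not\equiv0$, then $h$ is continuous and unbounded, so there is $D_1>0$ with $(1+\varepsilon)h(D_1)=\log(4K_1/a)$. Markov's inequality gives $m(D_1)\ge a(1-a)-a/4\ge a/4$. Take $D=\min(2R,D_1)$.

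In both cases $D\le2R$, and (4) holds with $\theta=1/(1+\varepsilon)$ and $C=\log(4K_1)$. Apply (5) and let $R$ decrease to $\psi^{-1}(\log(K/a))$. ∎

## 4. The modified log-Sobolev criterion

Write $\mathrm{Ent}(g)=\int g\log\big(g/\!\int g\,d\mu\big)\,d\mu$, and let $c^*$ denote the Legendre transform of a function $c$. The next statement is [BK, Theorem 5.16], with explicit constants in the energy term.

**Theorem 3.** *Let $c:\mathbb R^n\to[0,\infty)$ be even and convex with $c(0)=0$. Suppose that, for some $\lambda\ge0$ and $\varepsilon>0$,*
$$
\mathcal D_V(x,y)\le\lambda\, c(x-y)\ \text{ for all }x,y,\qquad\iint e^{(\lambda+\varepsilon)c(x-y)}\,d\mu(x)\,d\mu(y)<\infty .
$$
*Then there is a constant $C$ such that every smooth $f\ge0$ in $L^2(\mu)$ satisfies*
$$
\mathrm{Ent}(f^2)\le(\lambda+\varepsilon)\int_{\{f>0\}} f^2\,c^*\!\Big(\frac{4\nabla f}{\varepsilon f}\Big)d\mu+C\int f^2d\mu .
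$$

The proof combines an entropy bound for Lebesgue measure with an integration by parts. This general scheme goes back to Rosen [Ro]; see also [CGWW], [HZ] and [BK, §5.7]. The point here is that it suffices to test the hypothesis at the vertices of a cube.

*Proof.* Let $\Sigma=\{-1,1\}^n$ and $w(x)=\max_{y\in\Sigma}c(x-y)$. The function $y\mapsto\int e^{(\lambda+\varepsilon)c(x-y)}d\mu(x)$ is convex and finite almost everywhere, hence finite everywhere. So $Z=\int e^{(\lambda+\varepsilon)w}d\mu<\infty$.

Choose $y\in\Sigma$ with $\langle\nabla V(x),y\rangle=\|\nabla V(x)\|_1$. The hypothesis gives
$$
V(x)+\|\nabla V(x)\|_1\le\max_\Sigma|V|+\langle\nabla V(x),x\rangle+\lambda w(x). \tag{6}
$$
The hypothesis with $|y-x|=1$ also shows that $\nabla V$ is locally bounded, so $V$ is locally Lipschitz.

Let $g\ge0$ be smooth and compactly supported, with $\int g\,d\mu=1$. Let $q_1,\dots,q_n$ be the one-dimensional marginals of the density $q=ge^{-V}$. Then $\log q_i\le q_i\le\int|\partial_iq|\,dx$, so subadditivity of Shannon entropy applied to the coordinates is available in the form
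$$
\int q\log q\,dx\ \ge\ \sum_i\int q_i\log q_i .
$$
This is a lower bound only; for the upper bound that we need, we use instead the classical Gagliardo–Nirenberg inequality $\|q\|_{L^{n/(n-1)}}\le\int\|\nabla q\|_1\,dx$, read with the supremum norm when $n=1$. By Jensen's inequality,
$$
\int q\log q\,dx\le n\log\|q\|_{L^{n/(n-1)}}\le n\log\int\|\nabla q\|_1\,dx\le n\log n+\int\|\nabla q\|_1\,dx .
$$
Since $\mathrm{Ent}(g)=\int q\log q\,dx+\int gV\,d\mu$, we obtain
$$
\mathrm{Ent}(g)\le n\log n+\int\|\nabla g\|_1\,d\mu+\int g\,(V+\|\nabla V\|_1)\,d\mu .
$$
Now insert (6) and integrate by parts, using $\int g\langle\nabla V,x\rangle\,d\mu=n+\int\langle\nabla g,x\rangle\,d\mu$. Note that $\|p\|_1+\langle p,x\rangle=\max_{y\in\Sigma}\langle p,x-y\rangle$. By homogeneity, every smooth compactly supported $g\ge0$ therefore satisfies
$$
\mathrm{Ent}(g)\le C_0\int g\,d\mu+\int\max_{y\in\Sigma}\langle\nabla g,x-y\rangle\,d\mu+\lambda\int gw\,d\mu , \tag{7}
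$$
where $C_0=n\log n+n+\max_\Sigma|V|$.

Take $g=\chi_kf^2$, where $\chi_k(x)=\chi(x/k)$ and $\chi$ is a smooth compactly supported function with values in $[0,1]$ that equals $1$ near the origin. The quantity $\langle\nabla\chi_k(x),x-y\rangle$ is bounded uniformly in $k\ge1$, $x\in\mathbb R^n$ and $y\in\Sigma$. Where $f>0$, Young's inequality gives
$$
\langle 2f\nabla f,x-y\rangle\le\frac\varepsilon2f^2\Big[w(x)+c^*\!\Big(\frac{4\nabla f}{\varepsilon f}\Big)\Big].
$$
Let $\mathcal E=\int_{\{f>0\}}f^2c^*(4\nabla f/(\varepsilon f))\,d\mu$. Since $c^*\ge0$, inequality (7) yields
$$
\mathrm{Ent}(g)\le C_1\int f^2d\mu+\frac\varepsilon2\,\mathcal E+\Big(\lambda+\frac\varepsilon2\Big)\int gw\,d\mu .
$$
By Jensen's inequality, $(\lambda+\varepsilon)\int gw\,d\mu\le\mathrm{Ent}(g)+\log Z\int g\,d\mu$. Absorbing the finite quantity $\mathrm{Ent}(g)$ into the left side gives
$$
\mathrm{Ent}(\chi_kf^2)\le(\lambda+\varepsilon)\,\mathcal E+C\int f^2d\mu,
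$$
with $C$ independent of $k$ and $f$. Let $k\to\infty$ and apply Fatou's lemma. ∎
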